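\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\Vq}[1]{\mathrm{Vec}_{\mathfrak{Q}}^{#1}(X,\tau)}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
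\newcommand{\Img}{\operatorname{Im}}
\newcommand{\fin}{\hfill$\blacktriangleleft$}

\begin{document}

\title{The FKMM invariant beyond dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The FKMM invariant classifies ``Quaternionic'' vector bundles over involutive spaces of dimension at most three. We refine it to a characteristic class of degree four on an auxiliary twistor space, and prove that this class gives a bijection in dimension at most four, for every involution and every even rank. This range is optimal for ordinary characteristic classes. With the help of explicit cohomology operations we then enumerate the bundles of rank two up to dimension five, and those of rank at least four up to dimension seven.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Topological Quantum System} is a family of self-adjoint matrices $H(x)$ depending continuously on a point $x$ of a parameter space $X$. A group of $m$ energy bands, isolated from the others by a gap, spans a complex vector bundle of rank $m$ over $X$. The topological phases of the system are the isomorphism classes of these \emph{spectral bundles}. If $X$ is a CW complex of dimension $d$, the Chern classes give
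\begin{equation}\label{eq:complex}
(c_1,c_2):\mathrm{Vec}^m_\C(X)\overset{\simeq}{\longrightarrow}H^2(X,\Z)\oplus H^4(X,\Z),\qquad m\geqslant2,\quad d\leqslant4 .
\end{equation}

A \emph{time-reversal symmetry} consists of an involution $\tau$ of $X$ and an anti-unitary operator $\Theta$ with $\Theta H(x)\Theta^*=H(\tau(x))$. If $\Theta^2=+1$, the spectral bundle is ``Real'' \cite{Ati}, and one has the equivariant Chern classes of Kahn \cite{Kah}. If $\Theta^2=-1$ (class AII), it is ``Quaternionic'' \cite{Dup}. We write $\Vq{m}$ for the set of isomorphism classes of such bundles of rank $m$. De~Nittis and Gomi proved \cite[Theorem 3.7]{DG4} that the FKMM invariant is a bijection
\begin{equation}\label{eq:DG}
\kappa:\Vq{2k}\overset{\simeq}{\longrightarrow}H^2_{\Z_2}(X|X^\tau,\Z(1)),\qquad d\leqslant3,
\end{equation}
and that it is still surjective for $d=4$.

Our first result is the ``Quaternionic'' counterpart of \eqref{eq:complex}. Let $S$ be the $2$-sphere with the antipodal involution. Let $\hX$ be obtained from $(X\times S)/\Z_2$ by collapsing to a point the projective plane over each fixed point of $X$. We construct a characteristic class $\lambda$ and prove in Theorem \ref{thm:four} that
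\begin{equation}\label{eq:main}
\lambda:\Vq{2k}\overset{\simeq}{\longrightarrow}H^4(\hX,\Z),\qquad k\geqslant1,\quad d\leqslant4 .
\end{equation}
Integration of $\lambda$ along $S$ gives $\kappa$, and restriction to $X$ gives $c_2$. In other words:

\medskip
\emph{Up to dimension four, ``Quaternionic'' vector bundles of even rank are classified by one integral cohomology class, of which the FKMM invariant and the second Chern class are two images.}
\medskip

In general these two images do not determine $\lambda$. From \eqref{eq:main} one reads off the exact kernel of $\kappa$ for $d=4$. We also find its exact image for $d=5$, where $\kappa$ ceases to be surjective (Corollary \ref{cor:kappa}).

The bound $d\leqslant4$ cannot be improved: in dimension five no characteristic class in ordinary cohomology is a complete invariant (Remark \ref{rk:sharp}). The classification can nevertheless be continued by means of a cohomology operation $\Psi$, for which we give a cochain formula. We determine which classes $\lambda$ occur, and how many bundles share each of them,
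\begin{itemize}
\item in rank two for $d\leqslant5$, which includes the first unstable case (Theorem \ref{thm:five});
\item in every even rank $\geqslant4$ for $d\leqslant7$ (Theorem \ref{thm:seven}).
\end{itemize}
No assumption is made on the involution. Odd ranks reduce to even ones (Remark \ref{rk:odd}). In arbitrary dimension we prove an analogue of Peterson's theorem \cite{Pet} (Proposition \ref{prop:peterson}). We do not enumerate the bundles of rank two for $d=6,7$, those of rank three for $d=7$, or those over complexes with $d\geqslant8$.

\medskip
Let us describe the earlier work. The invariant $\kappa$ originates in \cite{FKMM} and was developed in \cite{DG1,DG2,DG3,DG4}. In dimension four, \cite{DG1} classifies the bundles over the time-reversal sphere and torus, the torus going back to \cite{FKMM}. The same paper states that $(\kappa,c_2)$ is injective on closed oriented manifolds with a finite non-empty fixed point set and $H^2_{\Z_2}(X,\Z(1))=0$, and proves this under a further hypothesis. Proposition \ref{prop:4man} treats all closed $4$-manifolds. Bakuradze and Meyer \cite{BM} gave the range of ranks in which isomorphism and stable isomorphism agree. In that range the classification is a computation in $KR$-theory, for which Dugger \cite{Dug} constructed a spectral sequence. Theorem \ref{thm:seven} can be regarded as a computation of this type with all the differentials identified.

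The idea of placing characteristic classes of ``Quaternionic'' bundles in the equivariant cohomology of $X\times S$ is due to dos Santos and Lima-Filho \cite{dSLF}; see also \cite{LLM}. The collapse over the fixed points is what turns such a class into a complete invariant (Example \ref{ex:S23}). The comparison of a classifying space with a space representing a cohomology group is the method of \cite{DG4}. The enumeration of lifts in Section \ref{sec:higher} follows the non-equivariant model of Steenrod \cite{Ste} and James and Thomas \cite{JT}.

\medskip
\noindent{\bf Structure of the paper.}
Section \ref{sec:basic} introduces $\hX$ and its cohomology. Section \ref{sec:lambda} contains the construction of $\lambda$ and the proof of \eqref{eq:main}. Section \ref{sec:higher} deals with higher dimensions, and Section \ref{sec:ex} with examples. Appendix \ref{app:psi} constructs $\Psi$, and Appendix \ref{app:grass} computes some equivariant cohomology groups of the Grassmannian.

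\section{Basic facts about the twistor space}\label{sec:basic}

\subsection{Equivariant cochains}
Throughout, $(X,\tau)$ is a $\Z_2$-CW complex. In the classification statements it is finite, of dimension $d$. We put
\[
F:=X^\tau,\qquad M:=X/\tau,\qquad H^n_-(X):=H^n_{\Z_2}(X|F,\Z(1)),
\]
where $H_{\Z_2}^\bullet$ is Borel cohomology and the bar denotes relative cohomology. As in \cite{DG4}, the symbol $A\rightsquigarrow A'$ stands for the Bredon coefficient system with value $A$ on the fixed orbit and $A'$ on the free orbit. Constant systems are underlined, and $\widetilde\Z$ is $\Z$ with the sign action.

Let $C^\bullet(X)$ be the normalized singular cochains with integer coefficients, and write $\bar x:=\tau^*x$. Let $C^\bullet_\pm$ be the subcomplexes on which $\bar x=\pm x$. Anti-invariant cochains vanish on $F$, and $\Z_2$ acts freely on the simplices not contained in $F$. Hence $C_+^\bullet(X)$, $C_+^\bullet(X|F)$ and $C_-^\bullet(X)$ compute respectively
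\[
H^\bullet(M,\Z),\qquad H^\bullet(M|F,\Z)\simeq H^\bullet_{\Z_2}(X|F,\Z),\qquad H^\bullet_-(X).
\]
These are the Bredon groups with coefficients $\underline\Z$, $0\rightsquigarrow\Z$ and $0\rightsquigarrow\widetilde\Z$; cf.\ \cite[Theorem 3.3]{DG4}.

Let $t$ be the generator of $H^1_{\Z_2}(\ast,\Z(1))\simeq\Z_2$. On the relative groups, multiplication by $t$ is the connecting homomorphism of
\begin{equation}\label{eq:t}
0\to C^\bullet_\mp(X|F)\to C^\bullet(X|F)\xrightarrow{1\pm\tau^*}C^\bullet_\pm(X|F)\to0 .
\end{equation}
We use the same symbol for a relative class and for its images in the cohomology of $M$, integral or mod $2$. Replacing $C^\bullet(X|F)$ by $C^\bullet(X,\Z_2)$ in \eqref{eq:t} gives the exact Smith sequence
\begin{equation}\label{eq:smith}
H^{n-1}(M|F,\Z_2)\overset{t}{\longrightarrow}H^n(M,\Z_2)\longrightarrow H^n(X,\Z_2).
\end{equation}

\subsection{The twistor space}
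Let $S=\C P^1$ with the free involution $\alpha[z_0:z_1]=[-\bar z_1:\bar z_0]$, and put $Z(X):=(X\times S)/\Z_2$. This space contains $Z(F)=F\times\R P^2$.

\begin{definition}
The \emph{twistor space} of $X$ is $\hX:=Z(X)\cup_{F\times\R P^2}F$, where $F\times\R P^2\to F$ is the projection.
\end{definition}

There is a projection $\pi:\hX\to M$, whose fibers are $2$-spheres over $M\setminus F$ and points over $F$. A point of $S$ defines a map $i:X\to\hX$.

The sphere $S$ has free cells $e_0,e_1,e_2$ with $\partial e_1=e_0-\alpha e_0$ and $\partial e_2=e_1+\alpha e_1$. Replace $X$ by the realization of its singular complex, and evaluate invariant cochains on the cells $e_j\times c$. This identifies the cellular cochain complex of $\hX$ with
\begin{equation}\label{eq:D}
\begin{gathered}
D^n(X):=C^n(X)\oplus C^{n-1}(X|F)\oplus C^{n-2}(X|F),\\
(x,y,z)\longmapsto(\delta x,\ x-\bar x-\delta y,\ y+\bar y+\delta z).
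\end{gathered}
\end{equation}
In this model $\pi^*b=(b,0,0)$ and $i^*(x,y,z)=x$. Integration along $S$ is the cochain map $\pi_*(x,y,z):=z-\bar z$.

If $X=\Z_2\times Y$, then $\hX=Y\times S$. Let $h\in H^2(S,\Z)$ be dual to $e_2-\alpha e_2$. For $a\in H^4(Y,\Z)$ and $b\in H^2(Y,\Z)$ one then has $i^*(a+bh)=a$ and $\pi_*(a+bh)=b$.

\begin{lemma}\label{lem:gysin}
There is a natural long exact sequence
\[
\cdots\to H^{n-3}_-(X)\overset{t^3}{\to}H^n(M,\Z)\overset{\pi^*}{\to}H^n(\hX,\Z)\overset{\pi_*}{\to}H^{n-2}_-(X)\overset{t^3}{\to}\cdots
\]
Moreover, every $\mu\in H^n(\hX,\Z)$ satisfies $t^3\pi_*\mu=\partial(\mu|_F)$ in $H^{n+1}(M|F,\Z)$, where $\partial$ is the connecting homomorphism of the pair $(M,F)$.
\end{lemma}

\begin{proof}
The sequence
\[
0\to C_+^\bullet(X)\to C^\bullet(X)\xrightarrow{1-\tau^*}C^\bullet(X|F)\xrightarrow{1+\tau^*}C^\bullet(X|F)\xrightarrow{1-\tau^*}C_-^\bullet(X)\to0
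\]
is exact, and $D^\bullet(X)$ is the total complex of its three middle terms. Hence $\pi_*$ is a quasi-isomorphism from $D^\bullet(X)/C^\bullet_+(X)$ to $C^{\bullet-2}_-(X)$. The resulting connecting homomorphism is the composition of three connecting homomorphisms of type \eqref{eq:t}, so it is $t^3$. Signs play no role, because $2t=0$.

Let $(x,y,z)$ represent $\mu$, and let $x_F$ be the extension by zero of $x|_F$. By \eqref{eq:t}, the classes $t\pi_*\mu$, $t^2\pi_*\mu$ and $t^3\pi_*\mu$ are represented, up to sign, by $y+\bar y$, $x-\bar x$ and $\delta(x-x_F)=-\delta x_F$. This is the second claim.
\end{proof}

\begin{lemma}\label{lem:compare}
If $H^1(F,\Z_2)=H^2(F,\Z_2)=0$, then $H^4(\hX,\Z)\to H^4(Z(X),\Z)$ is an isomorphism.
\end{lemma}

\begin{proof}
The cochains of $Z(X)$ are the triples in \eqref{eq:D} without the vanishing condition on $F$. The quotient by $D^\bullet(X)$ is a shifted mapping cone of multiplication by $2$ on $C^\bullet(F)$. Its cohomology in degree $n$ is $H^{n-2}(F,\Z_2)$.
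\end{proof}

\subsection{Representing spaces}\label{sec:rep}
An equivariant map is an \emph{$n$-equivalence} if, both on the underlying spaces and on the fixed point sets, it is bijective on $\pi_j$ for $j<n$ and surjective on $\pi_n$. By the equivariant Whitehead theorem, such a map induces on $[X,\,\cdot\,]_{\Z_2}$ a bijection for $d<n$ and a surjection for $d\leqslant n$. We also use equivariant Postnikov towers, and the representability of equivariant cohomology theories. For these facts see \cite[Chapters I, II, XIII]{May}.

The functor $X\mapsto\hX$ preserves homotopies, disjoint unions and cell attachments. Thus $H^\bullet(\hX,\Z)$ is an equivariant cohomology theory, and there is a $\Z_2$-CW complex $\PP$ with
\[
[X,\PP]_{\Z_2}\simeq H^4(\hX,\Z).
\]
Taking $X=\Z_2\times Y$, and then $X$ with the trivial involution, one finds the non-equivariant homotopy types
\begin{equation}\label{eq:P}
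\PP\simeq K(\Z,4)\times K(\Z,2),\qquad\PP^\tau\simeq K(\Z,4).
\end{equation}

\section{The FKMM invariant and the class $\lambda$}\label{sec:lambda}

\subsection{The universal class}
Let $\B_{2k}$ be the Grassmannian of complex $2k$-planes in $\mathbb H^\infty$, with the involution given by multiplication by $\mathrm j$. Its tautological bundle $\mathscr T$ is universal, so that $\Vq{2k}\simeq[X,\B_{2k}]_{\Z_2}$ \cite[Theorem 2.4]{DG1}. The underlying space is $BU(2k)$ and the fixed point set is $BSp(k)$. Their homotopy groups are as follows, the last two columns being valid for $k\geqslant2$:
\begin{equation}\label{eq:table}
\begin{array}{|c||c|c|c|c|c|c|c|}
\hline
n&1&2&3&4&5&6&7\\ \hline\hline
\pi_n(\B_{2k})&0&\Z&0&\Z&\Z_2\ (k=1),\quad 0\ (k\geqslant2)&\Z&0\\ \hline
\pi_n(\B_{2k}^\tau)&0&0&0&\Z&\Z_2&\Z_2&0\\ \hline
\end{array}
\end{equation}
The inclusion $\B_{2k}^\tau\subset\B_{2k}$ is bijective on $\pi_4$. By \cite[Proposition 3.4]{DG4}, forgetting the involution gives isomorphisms
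\begin{equation}\label{eq:univk}
H^2_-(\B_{2k})\simeq H^2_{\Z_2}(\B_{2k},\Z(1))\simeq H^2(\B_{2k},\Z),\qquad\kappa(\mathscr T)\mapsto c_1 .
\end{equation}

A ``Real'' bundle over $Y$ has classes $c_j^{\mathfrak R}\in H^{2j}_{\Z_2}(Y,\Z(j))$. They are natural, satisfy the Whitney formula, and lift the ordinary Chern classes \cite{Kah}. The line bundles $\mathcal O(\pm1)$ over $S$ are ``Quaternionic''. Let $\mathscr H$ be the one with $c_1(\mathscr H)=-h$.

Let $\E\to X$ be ``Quaternionic'' of rank $2k$, and let $\theta$ be the trivial ``Quaternionic'' bundle of the same rank. Then $V_\E:=(\E-\theta)\boxtimes\mathscr H$ is a virtual ``Real'' bundle over the free $\Z_2$-space $X\times S$. Therefore $c_2^{\mathfrak R}(V_\E)$ belongs to $H^4(Z(X),\Z)$.

\begin{definition}
Let $\lambda(\mathscr T)\in H^4(\widehat{\B}_{2k},\Z)$ be the unique class which pulls back to $c_2^{\mathfrak R}(V_{\mathscr T})$. It exists by Lemma \ref{lem:compare}. For any $\E$, let $\lambda(\E)\in H^4(\hX,\Z)$ be the pull-back of $\lambda(\mathscr T)$ by a classifying map.
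\end{definition}

\begin{proposition}\label{prop:lambda}
The class $\lambda$ vanishes on trivial bundles and satisfies
\begin{gather}
\pi_*\lambda(\E)=\kappa(\E),\qquad i^*\lambda(\E)=c_2(\E),\label{eq:shadows}\\
\lambda(\E\oplus\E')=\lambda(\E)+\lambda(\E')+\pi^*\big(\kappa(\E)\kappa(\E')\big).\label{eq:whitney}
\end{gather}
\end{proposition}

\begin{proof}
The first claim follows from $H^4(\ast,\Z)=0$. After forgetting the involution, and using $h^2=0$, the total Chern class of $V_\E$ is
\[
\big(1+(c_1-2kh)+(c_2-(2k-1)c_1h)+\cdots\big)(1+2kh).
\]
Hence the pull-back of $\lambda(\E)$ to $X\times S$ is
\begin{equation}\label{eq:under}
c_2(\E)+c_1(\E)\,h .
\end{equation}
This gives $i^*\lambda=c_2$, and shows that $\pi_*\lambda$ is a lift of $c_1$. For $\E=\mathscr T$ the only lift is $\kappa$, by \eqref{eq:univk}. Naturality proves \eqref{eq:shadows}.

The determinant of $V_\E$ is the pull-back of $\det\E$. By \eqref{eq:univk}, $c_1^{\mathfrak R}(\det\E)$ is the image of $\kappa(\E)$. Thus the Whitney formula gives \eqref{eq:whitney} after pull-back to $Z(X)$. In the universal case $X=\B_{2k}\times\B_{2k'}$ this pull-back is injective, by Lemma \ref{lem:compare}.
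\end{proof}

In view of \eqref{eq:whitney}, we endow $H^4(\hX,\Z)$ with the abelian group law
\begin{equation}\label{eq:star}
\mu*\mu':=\mu+\mu'+\pi^*(\pi_*\mu\cdot\pi_*\mu').
\end{equation}

\subsection{The classification in dimension four}

\begin{theorem}\label{thm:four}
For every $k\geqslant1$ the map $\lambda:\Vq{2k}\to H^4(\hX,\Z)$ is bijective if $d\leqslant4$ and surjective if $d\leqslant5$. It takes the Whitney sum to the law \eqref{eq:star}.
\end{theorem}

\begin{proof}
Represent $\lambda(\mathscr T)$ by an equivariant map $\B_{2k}\to\PP$. By \eqref{eq:P} and \eqref{eq:under}, the underlying map is
\[
(c_2,c_1):BU(2k)\to K(\Z,4)\times K(\Z,2),
\]
and the map of fixed point sets is $c_2:BSp(k)\to K(\Z,4)$. The class $c_1$ takes the value $\pm1$ on a generator of $\pi_2$. The class $c_2$ does so on a generator of $\pi_4$, for both spaces. By \eqref{eq:table}, both maps are bijective on $\pi_j$ for $j\leqslant4$. They are surjective on $\pi_5$, which vanishes for the targets. So $\B_{2k}\to\PP$ is a $5$-equivalence, and the Whitehead theorem applies. The last claim is \eqref{eq:whitney}.
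\end{proof}

\begin{corollary}\label{cor:kappa}
In every dimension $t^3\kappa(\E)=0$ in $H^5(M,\Z)$. Moreover:
\begin{itemize}
\item[(i)] If $d\leqslant5$, the image of $\kappa$ is the kernel of $t^3:H^2_-(X)\to H^5(M,\Z)$.
\item[(ii)] If $d\leqslant4$, there is an exact sequence of abelian groups
\[
H^1_-(X)\overset{t^3}{\longrightarrow}H^4(M,\Z)\longrightarrow\Vq{2k}\overset{\kappa}{\longrightarrow}H^2_-(X)\longrightarrow0 .
\]
\item[(iii)] If $d\leqslant4$, the pair $(\kappa,c_2)$ is injective if and only if the kernel of $H^4(M,\Z)\to H^4(X,\Z)$ equals $t^3H^1_-(X)$.
\end{itemize}
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:four}, Lemma \ref{lem:gysin} and \eqref{eq:shadows}. Note that $\mu*\pi^*b=\mu+\pi^*b$, and that $i^*\pi^*$ is the pull-back from $M$ to $X$.
\end{proof}

\begin{remark}\label{rk:sharp}
Both bounds in Theorem \ref{thm:four} are optimal, already for the trivial involution.

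The non-zero element of $\pi_5(BSp(k))$ gives a non-trivial bundle over $S^5$ which is pulled back by the suspended Hopf map $\eta:S^5\to S^4$. On chains, $\eta$ is chain homotopic to a constant map. Hence no characteristic class distinguishes this bundle from the trivial one, whether it takes values in Bredon or Borel cohomology of $X$, in that of $X\times Y$ for a fixed $Y$, or in the cohomology of $\hX$.

On $X=S^4\cup_\eta e^6$, a generator of $H^4(X,\Z)$ has non-zero $\Sq^2$. It is not of the form $\lambda(\E)$, because $H^6(BSp(k),\Z_2)=0$.\fin
\end{remark}

\section{The classification up to dimension seven}\label{sec:higher}

\subsection{A cohomology operation}
The next result is proved in Appendix \ref{app:psi} by an explicit formula.

\begin{proposition}\label{prop:psi}
There is a natural operation $\Psi:H^4(\hX,\Z)\to H^6(M,\Z_2)$, with $\Psi(0)=0$, such that:
\begin{itemize}
\item[(i)] $\Psi(\mu+\pi^*b)=\Psi(\mu)+\Sq^2b+\pi_*\mu\cdot b$ for all $b\in H^4(M,\Z)$;
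\item[(ii)] the pull-back of $\Psi(\mu)$ to $X$ is $\Sq^2(i^*\mu)+\pi_*\mu\cdot i^*\mu$.
\end{itemize}
\end{proposition}

By (i), $\Psi=\Sq^2$ when the involution is trivial. By (ii) and Wu's formula $\Sq^2c_2=c_3+c_1c_2$,
\begin{equation}\label{eq:wu}
\Psi(\lambda(\E))\ \text{ pulls back to }\ c_3(\E)\bmod2\ \text{ on }X .
\end{equation}

Let $S^1$ have the trivial involution, and let $s$ generate $H^1(S^1,\Z)$. The twistor space of $X\times S^1$ is $\hX\times S^1$. For $\mu\in H^4(\hX,\Z)$ define
\[
\Delta_\mu:H^3(\hX,\Z)\to H^5(M,\Z_2),\qquad\Psi(\mu+\beta\times s)=\Psi(\mu)+\Delta_\mu(\beta)\times s .
\]
This is the map induced by $\Psi$ on the fundamental groups of the equivariant mapping spaces, based at $\mu$. In particular it is a homomorphism. Proposition \ref{prop:psi} (i) gives
\begin{equation}\label{eq:delta}
\Delta_\mu(\pi^*b)=\Sq^2b+\pi_*\mu\cdot b,\qquad b\in H^3(M,\Z).
\end{equation}

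Let $Q$ be the homotopy fiber of $\Sq^2:K(\Z,4)\to K(\Z_2,6)$.

\begin{lemma}\label{lem:Q}
\emph{(i)} Every lift $BSp(k)\to Q$ of $c_2$ is bijective on $\pi_j$ for $j\leqslant5$.

\emph{(ii)} The group $H^7(Q,\Z_2)$ has exactly one non-zero element $\vartheta$. Its restriction to the fiber $K(\Z_2,5)$ is $\Sq^2\iota_5$.
\end{lemma}

\begin{proof}
(i) Only $j=5$ needs a proof. Both groups are $\Z_2$, and the first is generated by the composition of $\eta$ with a generator of $\pi_4$. If this element vanished in $Q$, there would be a map $S^4\cup_\eta e^6\to Q$ bijective on $H^4$. This is impossible, since $\Sq^2$ kills the fundamental class of $Q$.

(ii) Use the Serre exact sequence of $K(\Z_2,5)\to Q\to K(\Z,4)$. The group $H^7(K(\Z,4),\Z_2)$ is generated by $\Sq^3\iota_4$, which is the transgression of $\Sq^1\iota_5$. The group $H^7(K(\Z_2,5),\Z_2)$ is generated by $\Sq^2\iota_5$, whose transgression is $\Sq^2\Sq^2\iota_4=\Sq^3\Sq^1\iota_4=0$.
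\end{proof}

The class $\vartheta$ is the universal example of Adem's secondary operation \cite{Ade}.

\subsection{Rank two}

\begin{theorem}\label{thm:five}
Let $d\leqslant5$. For every $\mu\in H^4(\hX,\Z)$, the set of $\E\in\Vq{2}$ with $\lambda(\E)=\mu$ is a non-empty torsor under
\[
H^5(M,\Z_2)\big/\Delta_\mu\big(H^3(\hX,\Z)\big).
\]
\end{theorem}

\begin{proof}
Since $c_3=0$ in rank two, \eqref{eq:wu} and \eqref{eq:smith} show that $\Psi(\lambda(\mathscr T))$ lies in $t\,H^5_{\Z_2}(\B_2|\B_2^\tau,\Z_2)$. By Lemma \ref{lem:grass} (iii), it equals $\epsilon\,t^2\kappa^2+\epsilon'\,t^4\kappa$ for some $\epsilon,\epsilon'\in\Z_2$. So the natural operation
\[
\Psi_0(\mu):=\Psi(\mu)+\epsilon\,t^2(\pi_*\mu)^2+\epsilon'\,t^4\pi_*\mu
\]
vanishes on $\lambda(\mathscr T)$. Let $\RR_2$ be the homotopy fiber of $\Psi_0:\PP\to K(\underline{\Z_2},6)$. Then $\lambda$ lifts to an equivariant map $\B_2\to\RR_2$.

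One has $\RR_2^\tau\simeq Q$, so the lift is bijective on $\pi_5$ of the fixed point sets, by Lemma \ref{lem:Q} (i). The inclusions $BSp(1)\subset BU(2)$ and $\RR_2^\tau\subset\RR_2$ are bijective on $\pi_5$. Hence the lift is also bijective on $\pi_5$ of the underlying spaces. As $\pi_6(\RR_2)=\pi_6(\RR_2^\tau)=0$, it is a $6$-equivalence. Therefore $\Vq{2}\simeq[X,\RR_2]_{\Z_2}$.

Consider the fibration sequence of equivariant mapping spaces
\[
\mathrm{Map}(X,\RR_2)\to\mathrm{Map}(X,\PP)\to\mathrm{Map}(X,K(\underline{\Z_2},6)).
\]
The last space is connected, with fundamental group $H^5(M,\Z_2)$. Thus the components of the first space lying over $\mu$ form a torsor under the cokernel of the map induced by $\Psi_0$ on fundamental groups.

It remains to show that this map is $\Delta_\mu$, that is, that the two correction terms do not contribute. Put $a:=\pi_*\beta\in H^1_-(X)$. Modulo $2$ one has $(\pi_*\mu+a\times s)^2=(\pi_*\mu)^2$, which disposes of the first term. The second contributes $\epsilon'\,t^4a$. Since $a$ is the reduction of a class with coefficients $\Z(1)$, one has $ta=\Sq^1a=a^2$. So $t^4a=a\cdot t^3a$, and this product depends only on the image of $t^3a$ in $H^4(M,\Z_2)$. That image is zero by Lemma \ref{lem:gysin}.
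\end{proof}

\subsection{Higher rank}
Let $r:C^\bullet_-(X)\to C^\bullet_+(X,\Z_2)$ be the reduction mod $2$. Let $W^n(X)$ be the cohomology of its mapping cone
\[
C^n_-(X)\oplus C_+^{n-1}(X,\Z_2),\qquad(w,v)\mapsto(\delta w,\,rw+\delta v).
\]
Put $\mathfrak b(v):=(0,v)$ and $\varrho(w,v):=v|_F$. There are exact sequences
\begin{gather}
H^{n-1}_-(X)\overset{r}{\to}H^{n-1}(M,\Z_2)\overset{\mathfrak b}{\to}W^n(X)\to H^n_-(X),\label{eq:W1}\\
H^{n-2}(F,\Z_2)\to H^n_-(X)\to W^n(X)\overset{\varrho}{\to}H^{n-1}(F,\Z_2).\label{eq:W2}
\end{gather}
The second holds because $r$ maps onto $C^\bullet_+(X|F,\Z_2)$ with kernel $2C^\bullet_-(X)$. In particular $W^n(X)\simeq H^n_-(X)$ if $\dim F\leqslant n-3$.

We need two primary operations,
\[
\Phi_4:=\mathfrak b\Psi:H^4(\hX,\Z)\to W^7(X),\qquad\Phi_3:=\mathfrak b\Delta_0:H^3(\hX,\Z)\to W^6(X),
\]
and two secondary ones. Let $\K_n$ represent $W^n$, and let $\RR$ be the homotopy fiber of $\Phi_4:\PP\to\K_7$. By \eqref{eq:W1}, $\RR$ is also the homotopy pull-back of
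\begin{equation}\label{eq:R}
\PP\overset{\Psi}{\longrightarrow}K(\underline{\Z_2},6)\overset{r}{\longleftarrow}K(0\rightsquigarrow\widetilde\Z,6).
\end{equation}
Hence $\RR^\tau\simeq Q$. The fiber of $\RR\to\PP$ is $\K_6$, and $\varrho$ identifies $\K_6^\tau$ with $K(\Z_2,5)$.

If $\Phi_4(\mu)=0$, choose an equivariant lift $X\to\RR$ of $\mu$, restrict it to $F$ and pull back $\vartheta$. The group $W^6(X)$ acts transitively on the lifts. By Lemma \ref{lem:Q} (ii), acting with $w$ changes the result by $\Sq^2\varrho(w)$; there are no cross terms because $K(\Z_2,5)\wedge Q$ is $8$-connected. This construction, and the same one with $\Omega\RR$ and $\Omega\vartheta$, define
\[
\Xi_4:\Phi_4^{-1}(0)\to\frac{H^7(F,\Z_2)}{\Sq^2\varrho\,W^6(X)},\qquad
\Xi_3:\Ker\Phi_3\to\frac{H^6(F,\Z_2)}{\Sq^2\varrho\,W^5(X)} .
\]
Both targets vanish if $\dim F\leqslant5$.

Put $\mathcal A:=(\Z_2\rightsquigarrow0)$. The Bredon cohomology of a space with coefficients in $\mathcal A$ is the mod $2$ cohomology of its fixed point set. So $\vartheta$ defines a map $\RR\to K(\mathcal A,7)$, whose homotopy fiber we call $\RR'$.

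\begin{lemma}\label{lem:lift}
For $k\geqslant2$, the map $\lambda:\B_{2k}\to\PP$ lifts to an $8$-equivalence $\B_{2k}\to\RR'$.
\end{lemma}

\begin{proof}
Write $\B:=\B_{2k}$. Since $H^6(\B^\tau,\Z_2)=0$, the class $\Psi(\lambda(\mathscr T))$ comes from $H^6_{\Z_2}(\B|\B^\tau,\Z_2)$. The Bockstein of a preimage lies in $H^7_-(\B)$, which is zero by Lemma \ref{lem:grass} (i). Hence $\Psi(\lambda(\mathscr T))=r\gamma$ for some $\gamma\in H^6_-(\B)$.

By \eqref{eq:wu}, the underlying class of $\gamma$ is an odd multiple of $c_3$ plus decomposable terms. Subtracting an even multiple of the class $\gamma_0$ of Lemma \ref{lem:grass} (ii), we may assume that the coefficient of $c_3$ is $1$. By \eqref{eq:R}, the pair $(\lambda,\gamma)$ and a homotopy between $\Psi\lambda$ and $r\gamma$ define a map $\ell:\B\to\RR$.

Consider the underlying spaces. From \eqref{eq:R} one gets $\pi_5(\RR)=0$ and $\pi_j(\RR)=0$ for $j\geqslant7$. Also, $\pi_6(\RR)$ is mapped isomorphically onto $2\Z\subset\pi_6(K(\Z,6))$. By Bott's integrality theorem, $c_3$ takes the value $\pm2$ on a generator of $\pi_6(\B)$, while decomposable classes vanish on it. So $\ell$ is bijective on $\pi_j$ for $j\leqslant7$.

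On the fixed point sets, $\ell$ is bijective on $\pi_j$ for $j\leqslant5$ by Lemma \ref{lem:Q} (i), and $\pi_j(Q)=0$ for $j\geqslant6$. By \eqref{eq:table}, the only non-zero homotopy system of the fiber of $\ell$ in degrees $\leqslant7$ is therefore $\underline\pi_6=\mathcal A$.

Both $\RR$ and $\RR^\tau$ are simply connected. Thus the first Moore--Postnikov stage of $\ell$ is a principal fibration over $\RR$, classified by an element of $H^7(Q,\Z_2)$, and $\B$ maps to its total space by an $8$-equivalence. If this element were zero, the sixth Postnikov section of $BSp(k)$ would be $Q\times K(\Z_2,6)$. This contradicts $H^6(BSp(k),\Z_2)=0$. Hence the element is $\vartheta$.
\end{proof}

Let $\B_\infty:=\varinjlim\B_{2k}$. The map $\B_{2k}\to\B_\infty$ is a $(4k+1)$-equivalence. Thus, for $d\leqslant4k$, the set $\Vq{2k}$ is an abelian group under stabilized Whitney sum; cf.\ \cite{BM}. By \eqref{eq:whitney}, $\lambda$ is a homomorphism for the law \eqref{eq:star}.

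\begin{theorem}\label{thm:seven}
Let $k\geqslant2$ and $d\leqslant7$.
\begin{itemize}
\item[(i)] A class $\mu\in H^4(\hX,\Z)$ is of the form $\lambda(\E)$ with $\E\in\Vq{2k}$ if and only if $\Phi_4(\mu)=0$ and $\Xi_4(\mu)=0$.
\item[(ii)] The bundles with a given class form a coset of $\Ker\lambda$, and there is an exact sequence
\[
0\to\Coker\Xi_3\to\Ker\lambda\to\frac{\Ker\big(\Sq^2\varrho:W^6(X)\to H^7(F,\Z_2)\big)}{\Img\Phi_3}\to0 .
\]
\end{itemize}
In particular, if $\dim F\leqslant5$ there is an exact sequence
\[
H^3(\hX,\Z)\overset{\Phi_3}{\longrightarrow}W^6(X)\longrightarrow\Vq{2k}\overset{\lambda}{\longrightarrow}H^4(\hX,\Z)\overset{\Phi_4}{\longrightarrow}W^7(X).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:lift}, $\Vq{2k}\simeq[X,\RR']_{\Z_2}$. A class $\mu$ lifts to $\RR$ exactly when $\Phi_4(\mu)=0$. One of its lifts lifts further to $\RR'$ exactly when $\Xi_4(\mu)=0$. This proves (i).

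The spaces $\RR'$ and $\PP$ are the seventh and the fourth Postnikov sections of $\B_\infty$. The latter is an infinite loop space, because it represents the rank zero part of ``Quaternionic'' $K$-theory. Hence $\RR'\to\PP$ is an infinite loop map. If $\mathcal F$ is its fiber, we get an exact sequence of abelian groups
\[
H^3(\hX,\Z)\overset{\mathfrak d}{\longrightarrow}[X,\mathcal F]_{\Z_2}\longrightarrow\Ker\lambda\longrightarrow0 .
\]

Restricting $\RR'\to\RR$ to $\K_6$ gives a fibration $K(\mathcal A,6)\to\mathcal F\to\K_6$. By Lemma \ref{lem:Q} (ii) it is classified by $\Sq^2\varrho$. These three spaces and their fixed point sets are $4$-connected and have no homotopy above degree $6$. Their smash squares are $9$-connected, so the two maps are $H$-maps. Consequently
\[
W^5(X)\xrightarrow{\Sq^2\varrho}H^6(F,\Z_2)\to[X,\mathcal F]_{\Z_2}\to W^6(X)\xrightarrow{\Sq^2\varrho}H^7(F,\Z_2)
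\]
is an exact sequence of groups.

We now use the naturality of connecting maps twice. The image of $\mathfrak d\beta$ in $W^6(X)$ is given by the connecting map of $\RR\to\PP$, which is $\Phi_3$. If $\Phi_3(\beta)=0$, then $\beta$ lifts to $\Omega\RR$, and $\mathfrak d\beta$ is the image of an element of $H^6(F,\Z_2)$. This element is given by the connecting map $\Omega\vartheta$ of $\RR'\to\RR$, so it represents $\Xi_3(\beta)$. Dividing the last sequence by the image of $\mathfrak d$ gives (ii).
\end{proof}

For $d\leqslant5$ one has $W^6(X)\simeq H^5(F,\Z_2)$ and $W^7(X)=0$. So in rank at least four, $\lambda$ is still bijective for $d=5$ provided that $\dim F\leqslant4$.

\begin{remark}\label{rk:odd}
The determinant of a bundle of odd rank $m$ is a ``Quaternionic'' line bundle $\mathscr L$, and its existence forces $F=\emptyset$. Such line bundles form a torsor under $H^2_-(X)$ \cite{DG2,DG3}. Fix one. If $\E'$ has rank $m+1$, the embeddings $\mathscr L\to\E'$ are the nowhere vanishing sections of a real vector bundle of rank $2m+2$ over $M$. For $d\leqslant2m$ they exist and are unique up to homotopy. Thus $\E\mapsto\E\oplus\mathscr L$ is a bijection $\Vq{m}\to\Vq{m+1}$. Theorem \ref{thm:seven} therefore also covers rank three for $d\leqslant6$, and all odd ranks $m\geqslant5$ for $d\leqslant7$.\fin
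\end{remark}

\subsection{Arbitrary dimension}
Let $G^n$ be the $n$-th Bredon cohomology group of $X$ with coefficients in $\underline\pi_n(\B_\infty)$. If $\dim F\leqslant3$ and $n\geqslant5$, then $G^n$ is zero for $n$ odd and is $H^{2j}_{\Z_2}(X|F,\Z(j))$ for $n=2j$.

\begin{proposition}\label{prop:peterson}
Let $d\leqslant4k$. Assume that, for every $n\geqslant5$, the group $G^n$ has no element of prime order $p<n/2$. Then an element of $\Vq{2k}$ is determined by $\lambda$ and by the ordinary Chern classes $c_j$ with $j\geqslant3$.
\end{proposition}

\begin{proof}
Let $\xi\in[X,\B_\infty]_{\Z_2}$ be the difference of two bundles with the same invariants. Then $\lambda(\xi)=0$, and all the Chern classes of $\xi$ vanish. By Theorem \ref{thm:four}, $\xi$ is trivial on the $4$-skeleton.

Suppose it is trivial on the $(n-1)$-skeleton, with $n\geqslant5$. A trivialization gives an obstruction $o\in G^n$, whose vanishing implies triviality on the $n$-skeleton. For $n$ odd, $\underline\pi_n(\B_\infty)$ is killed by $2$, so $o=0$. For $n=2j$, the image $o'\in H^n(X,\Z)$ of $o$ satisfies $(j-1)!\,o'=\pm c_j(\xi)=0$ by Bott's theorem. After inverting $2$, the group $\pi_n(BSp)$ is the invariant part of $\pi_n(BU)$, and the transfer shows that $o\mapsto o'$ becomes injective. So $o$ has finite order, divisible only by primes $p<j$. Hence $o=0$, and we conclude by induction.
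\end{proof}

\section{Spheres and manifolds}\label{sec:ex}

\subsection{Involutive spheres}
Let $\Sp^{p,q}\subset\R^{p+q}$ be the unit sphere, with the involution that reverses the last $q$ coordinates. For $p,q\geqslant1$ the complement of $F$ is $\R^p\times S^{q-1}$. Hence
\[
H^n_{\Z_2}(\Sp^{p,q}|F,\Z(j))\simeq H^{n-p}(\R P^{q-1},\Z(j)),
\]
compatibly with multiplication by $t$.

\begin{example}
For the time-reversal sphere $\Sp^{1,5}$, the group $H^2_-\simeq\Z_2$ is generated by $t\in H^1(\R P^4,\Z(1))$. Since $t^4\neq0$ in $H^4(\R P^4,\Z)\simeq H^5(M,\Z)$, the generator is not an FKMM invariant. So the surjectivity of $\kappa$ stops at $d=4$.\fin
\end{example}

\begin{example}\label{ex:S23}
For the $4$-sphere $X=\Sp^{2,3}$ one has $H^1_-=H^2_-=0$ and $H^4(M,\Z)\simeq\Z_2$. Hence $\Vq{2k}\simeq\Z_2$, and the non-trivial bundle has $\kappa=0$ and $c_2=0$. Even the pull-back of its class $\lambda$ to $Z(X)$ vanishes. Indeed, for a fixed point $\ast$ this pull-back comes from $H^4(Z(X)|Z(\ast),\Z)$, which is $H^0(\R P^2,\Z(1))=0$ by the Thom isomorphism. Thus $\hX$ cannot be replaced by $Z(X)$.\fin
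\end{example}

\begin{example}
For the $5$-sphere $X=\Sp^{2,4}$ one finds $H^3(\hX,\Z)=0$, $H^4(\hX,\Z)\simeq\Z_2$ and $H^5(M,\Z_2)\simeq\Z_2$. There are four bundles of rank two, and two in each higher even rank.\fin
\end{example}

\subsection{Manifolds of dimension four and five}
Here $X$ is a closed connected smooth manifold, and $\tau$ is a smooth non-trivial involution.

\begin{proposition}\label{prop:4man}
Let $d=4$ and $k\geqslant1$.
\begin{itemize}
\item[(i)] If $F$ has a component of dimension three, $\kappa$ is bijective.
\item[(ii)] If $X$ is orientable and $\tau$ preserves the orientation, then $\Ker\kappa\simeq\Z$ and $(\kappa,c_2)$ is injective.
\item[(iii)] In the remaining cases $H^4(M,\Z)\simeq\Z_2$. If $t^3:H^1_-(X)\to H^4(M,\Z)$ is non-zero, $\kappa$ is bijective. Otherwise each value of $\kappa$ is taken by exactly two bundles, and they have the same $c_2$.
\end{itemize}
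\end{proposition}

\begin{proof}
Removing from $M$ the components of $F$ of dimension $\leqslant2$ leaves a connected manifold, whose compactly supported cohomology in degree four is $H^4(M,\Z)$. In case (i) this manifold has non-empty boundary, and the group is zero. In case (ii) it is orientable without boundary, and $H^4(M,\Z)\to H^4(X,\Z)$ is multiplication by $2$ on $\Z$. In case (iii) it is non-orientable without boundary, and the map $\Z_2\to H^4(X,\Z)$ is zero. Now apply Corollary \ref{cor:kappa}, recalling that $2t=0$.
\end{proof}

\begin{proposition}\label{prop:5man}
If $d=5$ and $\tau$ has an isolated fixed point, then $\lambda$ is bijective in every even rank.
\end{proposition}

\begin{proof}
For $k\geqslant2$ this follows from Theorem \ref{thm:seven}, because $\dim F\leqslant4$. Let $k=1$. The fixed point has a neighborhood $U\subset M$ which is a cone over $\R P^4$. Let $b\in H^3(M,\Z)$ be the image of
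\[
t^2\in H^2(\R P^4,\Z)\simeq H^3(U|\partial U,\Z).
\]
Then $\Sq^2b$ is the image of $t^4$. This is the class of a top cell, so it generates $H^5(M,\Z_2)$. Moreover $\pi_*\mu\cdot b=0$ for all $\mu$, since $U$ is contractible. By \eqref{eq:delta} every $\Delta_\mu$ is surjective, and Theorem \ref{thm:five} applies.
\end{proof}

It is observed in \cite[Remark 1.4]{BM} that the injectivity of stabilization from rank two, for $d=5$ and isolated fixed points, had not been established. Proposition \ref{prop:5man} proves it for manifolds. For complexes it can fail. The space $S^5\vee S^5$, with the summands exchanged, carries two bundles of rank two and only one of rank four.

\subsection{Physical applications}
Consider a three-dimensional crystal driven around an adiabatic cycle, with an odd time-reversal symmetry at each instant. Then $X=S^1\times\mathbb T^3$, where $\tau$ is trivial on $S^1$ and is the time-reversal involution on $\mathbb T^3$. This is case (iii) of Proposition \ref{prop:4man}. Since $H^0_-(\mathbb T^3)=0$, every class in $H^1_-(X)$ comes from $\mathbb T^3$, and is killed by $t^3$ for dimensional reasons. So the phases come in pairs with the same $\kappa$ and $c_2$, in agreement with the $K$-theoretic count. The class $\lambda$ separates the two members of each pair.

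For the time-reversal torus $\mathbb T^5$, Proposition \ref{prop:5man} shows that two occupied bands support no phases besides the stable ones.

\appendix

\section{Construction of the operation $\Psi$}\label{app:psi}

We use Steenrod's products $\cup_j$ \cite{Ste}, with juxtaposition for $\cup_0$. They are natural and satisfy, modulo $2$,
\[
\delta(u\cup_jv)=\delta u\cup_jv+u\cup_j\delta v+u\cup_{j-1}v+v\cup_{j-1}u .
\]
For an $n$-cochain $u$ one has $u\cup_nu=u$.

Let $(x,y,z)\in D^4(X)$ be a cocycle representing $\mu$. Modulo $2$, put
\[
x':=x+\bar x=\delta y,\qquad y':=y+\bar y=\delta z,\qquad z':=z+\bar z .
\]
These are invariant cocycles, and $z'$ is the reduction of the integral cocycle $w:=z-\bar z$, which represents $\pi_*\mu$. Define mod $2$ cochains
\begin{align*}
u_6&:=x\cup_2x+z'x,\\
u_5&:=x\cup_3x'+y\cup_1y+y\cup_2x'+z'y,\\
u_4&:=y\cup_2y'+x'\cup_3y'+z\cup_1y'+y\cup_2y+y\cup_3x'+\bar zz,\\
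u_3&:=z'\cup_1z+y'\cup_3y,\\
u_2&:=\tbinom{w}{2}+z,
\end{align*}
where the binomial coefficient is taken simplex by simplex. All of them except $u_6$ vanish on $F$. Clearly $\delta u_6=0$. Substituting $\bar x=x+x'$, $\bar y=y+y'$, $\bar z=z+z'$, and using the coboundary formula, one obtains
\begin{align*}
\delta u_5=u_6+\bar u_6&=x\cup_2x'+x'\cup_2x+x'\cup_2x'+z'x',\\
\delta u_4=u_5+\bar u_5&=x'\cup_3x'+y\cup_1y'+y'\cup_1y+y'\cup_1y'+y'\cup_2x'+z'y',\\
\delta u_3=u_4+\bar u_4&=zz'+z'z+z'\cup_1y'+y\cup_2y'+y'\cup_2y+y'\cup_3x',\\
\delta u_2=u_3+\bar u_3&=z'\cup_1z'+y',\\
u_2+\bar u_2&=0 .
\end{align*}
The fourth line uses $\delta\binom w2=z'\cup_1z'$. To check it, let $w_0,\dots,w_3$ be the values of $w$ on the faces of a $3$-simplex, so that $w_0+w_2=w_1+w_3$. The identity $\binom{a+b}2=\binom a2+\binom b2+ab$ shows that both sides equal $w_0w_2+w_1w_3$ modulo $2$. The last line follows from $\binom w2+\binom{-w}2=w^2$, with the square taken pointwise.

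Thus $(u_6,u_5,u_4,u_3,u_2,0,0)$ is a cocycle of degree six in the total complex of
\[
C^\bullet(X,\Z_2)\xrightarrow{1+\tau^*}C^\bullet(X|F,\Z_2)\xrightarrow{1+\tau^*}C^\bullet(X|F,\Z_2)\xrightarrow{1+\tau^*}\cdots
\]
This is a resolution of $C_+^\bullet(X,\Z_2)$. Hence the cocycle defines a class $\Psi(\mu)\in H^6(M,\Z_2)$.

\begin{proof}[Proof of Proposition \ref{prop:psi}]
The formulas are natural in $X$. Two cohomologous cocycles are the restrictions to the two ends of a cocycle in $D^4(X\times[0,1])$. So $\Psi(\mu)$ depends only on $\mu$, and clearly $\Psi(0)=0$. The pull-back of $\Psi(\mu)$ to $X$ is represented by $u_6$, which proves (ii).

For (i), replace $x$ by $x+b$, with $b$ an invariant cocycle. Then $u_6$ changes by $b\cup_2b+z'b+\delta(b\cup_3x)$, $u_5$ changes by $b\cup_3x'$, and the other components do not change. The pair $(\delta(b\cup_3x),\,b\cup_3x')$ is the total coboundary of $b\cup_3x$. What remains is the invariant cocycle $b\cup_2b+z'b$, which represents $\Sq^2b+\pi_*\mu\cdot b$.
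\end{proof}

\section{Equivariant cohomology of the Grassmannian}\label{app:grass}

\begin{lemma}\label{lem:grass}
Let $\B:=\B_{2k}$ and $\kappa:=\kappa(\mathscr T)$.
\begin{itemize}
\item[(i)] $H^7_-(\B)=0$.
\item[(ii)] For $k\geqslant2$ there is $\gamma_0\in H^6_-(\B)$ whose underlying class is $c_3$ or $c_3+c_1c_2$.
\item[(iii)] $H^5_{\Z_2}(\B|\B^\tau,\Z_2)$ is spanned by $t\kappa^2$ and $t^3\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
The involution multiplies $c_m$ by $(-1)^m$. Consider the multiplicative spectral sequences
\[
E_2^{p,q}=H^p\big(\Z_2,H^q(\B,\Z)\otimes\Z(j)\big)\ \Longrightarrow\ H^{p+q}_{\Z_2}(\B,\Z(j)).
\]
The odd rows vanish, so $E_3=E_2$. The term $E_2^{p,2m}$ is zero unless $p+m\equiv j\bmod2$. In that case it is $H^{2m}(\B,\Z)$ for $p=0$, and $t^pH^{2m}(\B,\Z_2)$ for $p>0$. No differential hits the bottom row, since $\B$ has a fixed point. By \eqref{eq:univk}, $c_1$ is a permanent cycle.

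By Corollary \ref{cor:kappa}, $t^3\kappa$ vanishes in $H^5_{\Z_2}(\B,\Z)$. So $t^3c_1\in E_3^{3,2}$ must be hit from $E_3^{0,4}$, which is generated by $c_1^2$ and $c_2$. Therefore
\[
d_3c_2=t^3c_1 .
\]
The integral cohomology of $\B^\tau=BSp(k)$ is free and lies in degrees divisible by four. In particular $H^6_{\Z_2}(\B^\tau,\Z(1))=0$.

(i) For $j=1$, the terms of total degree seven are spanned by $t^7$, $t^3c_1^2$ and $t^3c_2$. One has $d_3(c_1c_2)=t^3c_1^2$ and $d_3(t^3c_2)=t^6c_1\neq0$. Hence $H^7_{\Z_2}(\B,\Z(1))$ is spanned by $t^7$, and it injects into $H^7_{\Z_2}(\B^\tau,\Z(1))$. The exact sequence of the pair gives (i).

(ii) The element $d_3c_3$ is a $d_3$-cycle in the span of $t^3c_1^2$ and $t^3c_2$. So it is $0$ or $t^3c_1^2$, and either $c_3$ or $c_3+c_1c_2$ is a $d_3$-cycle. It is then a permanent cycle, because $E_2^{5,2}=0$ for $j=1$ and the bottom row is not hit. The resulting class in $H^6_{\Z_2}(\B,\Z(1))$ vanishes on $\B^\tau$, so it comes from $H^6_-(\B)$.

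(iii) With coefficients $\Z_2$ one has $E_2=\Z_2[t,c_1,\dots,c_{2k}]$. In total degree five, $t^3c_1$ is a boundary and $d_3(tc_2)=t^4c_1\neq0$. So $H^5_{\Z_2}(\B,\Z_2)$ is spanned by $t^5$ and $t\kappa^2$, and the kernel of the restriction to $\B^\tau$ is spanned by $t\kappa^2$. The group $H^4_{\Z_2}(\B^\tau,\Z_2)$ is spanned by $t^4$, which extends to $\B$, and by $c_2=\lambda(\mathscr T)|_{\B^\tau}$. By Lemma \ref{lem:gysin}, the connecting homomorphism sends $c_2$ to $t^3\kappa$. The exact sequence of the pair gives (iii).
\end{proof}

\end{document}
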